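# Phase relaxation in disordered conductors to all orders in the interaction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aleiner, Altshuler and Gershenson calculated the dephasing of weak localization to first order in the Coulomb interaction, which restricts their result to strong magnetic fields. We treat the dephasing functional, Pauli blocking included, to all orders. For an arbitrary noise spectrum we prove a two-sided bound on the Cooperon in terms of the golden rule rate with an infrared cut-off. It shows that short-range interactions dephase at every coupling strength, and so excludes the proposed "dephasing catastrophe" in one, two and three dimensions. The rate is of order $T^{2/3}$ in wires, and in films it equals the self-consistent rate to logarithmic accuracy. For the Coulomb interaction we obtain the magnetoconductance at all fields with an error bound. In wires the relative error is of the order of the inverse conductance $1/g$. In films the result holds to all orders in $1/\ln g$.

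## I. Introduction

The interference of time-reversed diffusive paths reduces the conductivity of a disordered metal. In wires and films this weak localization (WL) correction is dominated by long paths. Their duration is limited by the magnetic time $\tau_H$ or by the dephasing time $\tau_\varphi$, and at low temperature $T$ the latter is set by the electron-electron interaction.

Aleiner, Altshuler and Gershenson (AAG) [1] evaluated the effect of the screened Coulomb interaction on WL in first order. They separated it into a dephasing term and a smaller elastic term, and showed that the Pauli principle removes energy transfers above $T$ from the former. Their expansion requires $\tau_H\ll\tau_\varphi$, whereas the magnetoresistance develops at $\tau_H\sim\tau_\varphi$. There all orders matter.

All orders were summed by Altshuler, Aronov and Khmelnitskii (AAK) [2] for noise that is white in time. Pauli blocking destroys this property, and so does a finite range of the interaction. One then usually exponentiates the first order or imposes self-consistency. For short-range interactions it has been an open question whether the Cooperon decays exponentially at all [3,4].

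In this paper we answer that question, and we extend the dephasing term of AAG to arbitrary fields. Section II defines the problem, and Section III reviews earlier work. The results are stated in Section IV, derived in Section V and discussed in Section VI.

## II. Dephasing of closed paths

### A. The dephasing functional

We put $\hbar=k_B=c=1$. The Drude conductivity is $\sigma=2e^2\nu D$, where $\nu$ is the density of states per spin and $D$ is the diffusion constant. We write $\int_q=\int d^dq/(2\pi)^d$ and $a=Dq^2$. Angular brackets denote the average over diffusive paths $\mathbf r(s)$ with $\mathbf r(0)=\mathbf r(t)$. A bar denotes the average over the electron energy $\epsilon$ with weight $-dn_F/d\epsilon$.

The WL correction is [2,5,6]

$$\delta\sigma=-\frac{2e^2D}{\pi}\int_\tau^\infty\frac{dt\;{\rm e}^{-t/\tau_H}}{(4\pi Dt)^{d/2}}\;\overline{\langle {\rm e}^{i\theta-S}\rangle}.\tag{2.1}$$

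Here $\tau$ is the elastic time, which we set to zero for $d=1$. The time $\tau_H$ describes the field in a wire or a parallel field in a film. The phase $\theta$ is $2eH_\perp$ times the area of the path in a film, and $\Omega_H=4DeH_\perp$. The action is

$$S=\frac12\int_q\int\frac{d\omega}{2\pi}K(q,\omega)\left|\int_0^t ds\,{\rm e}^{i\omega s}\left({\rm e}^{i\mathbf q\cdot\mathbf r(s)}-{\rm e}^{i\mathbf q\cdot\mathbf r(t-s)}\right)\right|^2.\tag{2.2}$$

The noise spectrum $K\ge0$ is isotropic in $\mathbf q$ and even in $\omega$. With $k(q,v)=\int K{\rm e}^{-i\omega v}d\omega/2\pi$, the action reads

$$S=\int_q\int_0^t\!\!\int_0^t ds\,ds'\,[k(q,s-s')-k(q,s+s'-t)]\cos\mathbf q\cdot[\mathbf r(s')-\mathbf r(s)].\tag{2.3}$$

For a screened interaction $U=[1/V+2\nu a/(a-i\omega)]^{-1}$ one has

$$K=-\frac{2T}{\omega}f_\epsilon(\omega)\,{\rm Im}\,U=\frac{T}{\nu}\frac{(\beta-1)^2a}{\omega^2+\beta^2a^2}f_\epsilon(\omega),\qquad\beta=1+2\nu V.\tag{2.4}$$

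A constant $\beta>0$, $\beta\neq1$, describes a short-range interaction. The Coulomb interaction corresponds to $\beta=\infty$. The Pauli factor is [6]

$$f_\epsilon=\frac{\omega}{2T}\Big[\coth\frac{\omega}{2T}+n_F(\epsilon+\omega)-n_F(\epsilon-\omega)\Big]=\frac{\omega}{2T}\frac{\coth(\omega/2T)}{1+j},\qquad j=\frac{\sinh^2(\omega/2T)}{\cosh^2(\epsilon/2T)}.\tag{2.5}$$

Classical noise has $f=1$. Since $\overline{f_\epsilon}=(\omega/2T)^2/\sinh^2(\omega/2T)$, the term of Eq. (2.1) linear in $S$ is exactly the dephasing term of AAG, their Eqs. (4.5) and (4.6).

We take Eqs. (2.1)–(2.5) as given. They omit the elastic term of AAG, higher interference loops [7], and non-Gaussian noise. By the usual power counting these are of relative order $1/g$, up to logarithms in films. We do not rederive that estimate: our proofs and error bounds refer to the functional (2.1). Like AAG, we keep only the density channel of the interaction.

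We will use the notation

$$g(L)=\frac{2\pi\sigma L^{d-2}}{e^2},\qquad\frac1{\tau_N}=\Big(\frac{e^2T\sqrt D}{\sigma}\Big)^{2/3}\ \ (d=1),\qquad\lambda=\frac Tg\ \ (d=2),$$

together with $\eta=(\beta-1)^2/[\beta(\beta+1)]$ and $W(t)=\overline{\langle{\rm e}^{-S}\rangle}$. For the Coulomb interaction $\eta=1$.

### B. Qualitative picture

A path that nearly retraces itself has $\mathbf r(s)\approx\mathbf r(t-s)$ and escapes dephasing by long waves. Such paths are rare, but they dominate $W$ at long times. This is why the average of the exponential cannot simply be replaced by the exponential of the average.

Short waves are harder to escape. The electron's own diffusion randomizes ${\rm e}^{i\mathbf q\cdot\mathbf r}$ in a time $1/Dq^2$, however slow the noise is. The action of the short waves is therefore a sum of many nearly independent pieces.

## III. Earlier work beyond the first order

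For classical Coulomb noise, AAK reduced the problem to a one-body Schrödinger equation and solved it for wires. The corresponding $W(t)$ was studied in Ref. [8]. For films, Eiler [9] obtained an upper bound on the rate and noted its dependence on the field. The effect of a perpendicular field at first order is also discussed in Ref. [10].

Marquardt, von Delft, Smith and Ambegaokar [6] built the factor (2.5) into the functional and recovered the leading quantum corrections of AAG. They approximated $W$ by $\exp(-\overline{\langle S\rangle})$. In wires this does not become exact at large $g$.

For short-range interactions the standard rate comes from a self-consistent cut-off [11]. Liao and Foster [3] pointed out that this is a mean-field approximation below its upper critical dimension. In $4-\varepsilon$ dimensions they found a fixed point at which the rate vanishes at a nonzero temperature, and they proposed that it survives in physical dimensions. Davis and Foster [4] showed that in wires the second cumulant works against dephasing and that the expansion fails at long times. They left open whether higher orders arrest the decay. Both papers study the functional (2.3) with $f=1$.

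## IV. Main idea of the calculation and results

By Eq. (2.2), each wave vector makes a non-negative contribution to $S$. For an upper bound on $\langle{\rm e}^{-S}\rangle$ we may thus discard the long waves. We write the remaining action as its mean plus a martingale, and show that the increments of the martingale are bounded on every path. This use of the Clark–Ocone representation follows the work of Bley and Thomas on the polaron [12].

Below, $C$ and $c$ are positive constants that may change from line to line. They depend at most on a positive lower bound for $\beta$.

**1. General bound.** Let $d$ and $K$ be arbitrary, and put $\kappa(q)=\int|k(q,v)|\,dv$. A $\delta$-function in $k$ is allowed. For a spherically symmetric set $Q$ of wave vectors define

$$\gamma=\int_{q\in Q}\int\frac{d\omega}{2\pi}\frac{2aK}{\omega^2+a^2},\quad B=\int_{q\in Q}\frac{\kappa}{\sqrt a},\quad N=\int_{q\in Q}\frac\kappa a,\quad J=\int_{q\notin Q}\kappa a.\tag{4.1}$$

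Thus $\gamma$ is the golden rule rate due to the modes in $Q$. If $\gamma$, $B$ and $N$ are finite, then for all $t>0$

$$-(\gamma+72B^2+\sqrt{dJ})\,t-7N\;\le\;\ln\langle{\rm e}^{-S}\rangle\;\le\;-(\gamma-72B^2)\,t+7N.\tag{4.2}$$

**2. Absence of a dephasing catastrophe.** Suppose that $\kappa$ is bounded and $K$ is nonzero on some shell $Q=\{0<q_1<q<q_2\}$. Then $\gamma>0$, and at any coupling strength

$$\langle{\rm e}^{-S}\rangle\le\exp\Big[7N-t\min\Big(\frac\gamma2,\frac{\gamma^2}{288B^2}\Big)\Big].\tag{4.3}$$

This covers the spectrum (2.4) at every $T>0$ and in every dimension, with or without the Pauli factor.

**3. Rates for any range of the interaction.** In a wire put $\tau_1=\eta^{-2/3}\tau_N$. For $T\tau_1\ge C$ and all $t$,

$$c\,t/\tau_1-C\le-\ln W(t)\le C\,t/\tau_1+C.\tag{4.4}$$

For classical noise, every limit point $\Gamma_\infty$ of $-t^{-1}\ln W$ as $t\to\infty$ obeys

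$$0.13\left|\frac{\beta-1}{\beta+1}\right|^{4/3}\le\Gamma_\infty\tau_N\le1.02\left|\frac{\beta-1}{\beta}\right|^{4/3}.\tag{4.5}$$

In a film with $g\ge\eta$, for all $t$,

$$\left|\ln W(t)+\eta\lambda t\ln(g/\eta)\right|\le C(1+\eta\lambda t).\tag{4.6}$$

**4. Coulomb interaction in a wire.** For $T\tau_N\ge C$ and any field,

$$\delta\sigma=\frac{e^2\sqrt{D\tau_N}}{\pi}\,\frac{{\rm Ai}(x)}{{\rm Ai}'(x)}\Big[1+O\Big(\frac1{g(L_*)}\Big)\Big],\qquad x=\frac{\tau_N}{\tau_H}+\frac{\zeta(1/2)}{\sqrt{2\pi T\tau_N}},\tag{4.7}$$

where $L_*^2=D\min(\tau_H,\tau_N)$.

**5. Coulomb interaction in a film.** For $g\ge C$, uniformly in $\tau_H$ and $\Omega_H$,

$$\delta\sigma=-\frac{e^2}{2\pi^2}\int_\tau^\infty\frac{dt}t\,{\rm e}^{-t/\tau_H}\,\frac{\Gamma^2(1+\lambda t/2)}{\Gamma(2+\lambda t)}\,\frac{\Phi(\lambda t,b)}{({\rm e}^{2\gamma_E}Tt)^{\lambda t}}+O\Big(\frac{e^2}{\sqrt{g\ln g}}\Big).\tag{4.8}$$

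Here $b=\Omega_Ht/2$ and $\gamma_E$ is Euler's constant. The function $\Phi(p,b)$ is $\pi$ times the kernel of $\exp(\frac14\nabla^2-p\ln Z^2-b^2Z^2)$ at the origin of the $\mathbf Z$ plane. It contains no material parameters.

To expand Eq. (4.8), define $\Lambda$ by $\Lambda+\ln\Lambda=\ln g-1$, and put $1/\tau_0=\lambda\Lambda$. Then

$$\delta\sigma=-\frac{e^2}{2\pi^2}\int_\tau^\infty\frac{dt}t\frac{b\,{\rm e}^{-t/\tau_H-t/\tau_0}}{\sinh b}\Big\{1-\frac{t}{\Lambda\tau_0}\Big[\ln\frac t{\tau_0}+\gamma_E+\chi(b)\Big]\Big\}+O\Big(\frac{e^2}{\Lambda^2}\Big),\tag{4.9}$$

$$\chi(b)=2\int_0^1du\,\ln\frac{\sinh bu}{bu}-\ln\frac{\sinh b}b.$$

The unity in the braces gives the Hikami–Larkin–Nagaoka (HLN) formula [13].

Finally, define $\tau_\varphi$ as the decay time of the pure exponential that gives the same zero-field conductivity for $\tau\to0$. Then

$$\frac1{\tau_\varphi}=\frac Tg\Big[\Lambda-\Big(\frac32-\frac{\pi^2}{24}\Big)\frac1\Lambda+O(\Lambda^{-2})\Big].\tag{4.10}$$

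## V. Calculation

Write $S=S_Q+S'$, where $S_Q$ comes from the modes in $Q$. It is enough to estimate $S_Q$ for bounded $Q$, because the general case follows by monotone convergence.

### A. Mean action of the short waves

Each component of an increment of the closed path over a time $x$ has variance $2Dx(1-x/t)$. The cosine in Eq. (2.3) therefore averages to $E(x)=\exp[-ax(1-x/t)]$, where $x=|s-s'|$. One mode contributes to $\langle S\rangle$ the amount

$$\int_{-t}^tdv\,k(q,v)(t-|v|)E(|v|)-\int_0^tdx\,E(x)\int_{|y|<t-x}dy\,k(q,y).\tag{5.1}$$

Since $E(x)=E(t-x)$, and $E(x)\le{\rm e}^{-ax/2}$ for $x\le t/2$, the second term is at most $4\kappa/a$ in modulus.

We compare the first term with $t\int k\,{\rm e}^{-a|v|}dv$, which is the contribution of the mode to $\gamma t$. The difference $(t-x)_+E(x)-t{\rm e}^{-ax}$ satisfies three bounds:

- For all $x$ it is at least $-x{\rm e}^{-ax}$.
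- For $x\ge t/2$ it is at most $(t-x)_+{\rm e}^{-a(t-x)/2}$.
- For $x\le t/2$ it is at most $tE(x)(1-{\rm e}^{-ax^2/t})\le ax^2{\rm e}^{-ax/2}$.

Its modulus is thus below $3/a$. Integrating over $Q$, we obtain

$$|\langle S_Q\rangle-\gamma t|\le7N.\tag{5.2}$$

### B. Fluctuations of the short-wave action

Represent the closed path through a standard Wiener process $\mathbf w$:

$$\mathbf r(s)=\sqrt{2D}\int_0^s\frac{t-s}{t-u}\,d\mathbf w(u).$$

Fix $s<s'$ and put $\boldsymbol\Delta=\mathbf r(s')-\mathbf r(s)$. Let $\ell=t-u$, and let $z$ be the fraction of $[u,t]$ covered by $[s,s']$.

Given the path up to time $u$, the vector $\boldsymbol\Delta$ is Gaussian with variance $2D\ell z(1-z)$ per component. Its mean $\mathbf m_u$ obeys $d\mathbf m_u=\sqrt{2D}\,(1_{s<u<s'}-z)\,d\mathbf w$. The conditional average of $\cos\mathbf q\cdot\boldsymbol\Delta$ is therefore the martingale ${\rm e}^{-a\ell z(1-z)}\cos\mathbf q\cdot\mathbf m_u$. By Itô's formula its differential is

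$$-\sqrt{2D}\,(1_{s<u<s'}-z)\,{\rm e}^{-a\ell z(1-z)}\sin(\mathbf q\cdot\mathbf m_u)\;\mathbf q\cdot d\mathbf w.$$

Substitution into Eq. (2.3) gives $S_Q=\langle S_Q\rangle+\int_0^t\mathbf F(u)\cdot d\mathbf w(u)$, with

$$|\mathbf F|\le\int_{q\in Q}2\sqrt{2a}\iint_{s<s'}ds\,ds'\,\big[|k(q,s-s')|+|k(q,s+s'-t)|\big]\,|1_{s<u<s'}-z|\,{\rm e}^{-a\ell z(1-z)}.\tag{5.3}$$

The symmetry $z\to1-z$ gives

$$\ell\int_0^1z\,{\rm e}^{-a\ell z(1-z)}dz=\ell\int_0^1(1-z)\,{\rm e}^{-a\ell z(1-z)}dz=\ell\int_0^{1/2}{\rm e}^{-a\ell z(1-z)}dz\le\frac2a.\tag{5.4}$$

Pairs with $s'<u$ do not contribute to Eq. (5.3). The rest of the double integral has three parts.

1. For $s<u<s'$ we have $z=(s'-u)/\ell$. Integrating the two kernels over $s$ gives at most $\kappa/2+\kappa$. By Eq. (5.4), this part is at most $3\kappa/a$.
2. For $u<s<s'$ we have $z=(s'-s)/\ell$. Integrating the second kernel over $s$ at fixed $s'-s$ gives at most $\kappa/2$. This part is at most $\kappa/a$.
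3. In the same region, the first kernel depends only on $s'-s$, and the integral over $s$ gives $\ell(1-z)$. Since $\ell z(1-z){\rm e}^{-a\ell z(1-z)}\le1/({\rm e}a)$, this part is at most $\kappa/(2{\rm e}a)$.

Because $2\sqrt2\,[4+1/(2{\rm e})]<12$, we have $|\mathbf F|\le12B$ on every path. The exponential martingales $\exp(\pm\int\mathbf F\cdot d\mathbf w-\frac12\int F^2du)$ have unit mean. Together with Eq. (5.2), this yields

$$\langle{\rm e}^{\pm S_Q}\rangle\le\exp(\pm\gamma t+72B^2t+7N).\tag{5.5}$$

### C. Long waves and the general bound

Since $S\ge S_Q$, Eq. (5.5) gives the upper bound in Eq. (4.2).

We also have $S\ge\vartheta S_Q$ for $0<\vartheta\le1$. Applied to the spectrum $\vartheta K$, Eq. (5.5) gives the decay rate $\vartheta\gamma-72\vartheta^2B^2$. The choice $\vartheta=\min[1,\gamma/(144B^2)]$ proves Eq. (4.3).

For the lower bound, introduce the distance between the two interfering particles,

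$$\boldsymbol\rho(x)=\mathbf r\Big(\frac{t+x}2\Big)-\mathbf r\Big(\frac{t-x}2\Big),\qquad0\le x\le t.$$

Its covariance per component is $2D[\min(x,x')-xx'/t]$, so it is again a closed diffusive path. In Eq. (2.2) we use $K\le\kappa$, Parseval's identity and isotropy:

$$S'\le\int_{q\notin Q}\kappa\int_0^t(1-\cos\mathbf q\cdot\boldsymbol\rho)\,dx\le\frac{J}{2dD}\int_0^t\rho^2dx.$$

The harmonic oscillator propagator, with $\Omega^2=J/d$, then gives

$$\langle{\rm e}^{-S'/2}\rangle\ge\Big(\frac{\Omega t}{\sinh\Omega t}\Big)^{d/2}\ge{\rm e}^{-t\sqrt{dJ}/2}.$$

By the Cauchy–Schwarz inequality, $\langle{\rm e}^{-S'/2}\rangle^2\le\langle{\rm e}^{-S}\rangle\langle{\rm e}^{S_Q}\rangle$. With Eq. (5.5), this completes the proof of Eq. (4.2).

### D. Rates in wires and films

The factor $f_\epsilon$ increases with $|\epsilon|$, so

$$\tanh(1/2)\,\langle{\rm e}^{-S}\rangle_{\epsilon=T}\le W\le\langle{\rm e}^{-S}\rangle_{\epsilon=0}.$$

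We may therefore assume $|\epsilon|\le T$. Let $h_\epsilon(v)=\int f_\epsilon{\rm e}^{-i\omega v}d\omega/2\pi$. For the spectrum (2.4), $k$ is the convolution of $h_\epsilon$ with $(T/\nu)(\beta-1)^2{\rm e}^{-\beta a|v|}/2\beta$. Hence, by Eq. (A1),

$$\kappa\le\Big(1+\frac1\beta\Big)\frac{\eta T}{\nu a}\int|h_\epsilon|\,dv\le\frac{C\eta T}{\nu a}.\tag{5.6}$$

The frequency integral in $\gamma$ equals $(\eta T/\nu a)\phi(a)$, where

$$\phi(a)=\int d\omega\,\frac{\beta(\beta+1)a^3}{\pi(\omega^2+\beta^2a^2)(\omega^2+a^2)}\,f_\epsilon(\omega).$$

The weight multiplying $f_\epsilon$ has unit integral and is at most $C\min(a/\omega^2,1/a)$. Consequently $|\phi-1|\le Ca/T$ and $0\le\phi\le CT/a$. We now take $Q=\{a>a_0\}$ with $a_0\le T$.

In a film $(T/\nu)\int_q=\lambda\int da$. Therefore

$$\gamma=\eta\lambda\Big[\ln\frac T{a_0}+O(1)\Big],\quad B\le\frac{C\eta\lambda}{\sqrt{a_0}},\quad N\le\frac{C\eta\lambda}{a_0},\quad J\le C\eta\lambda a_0.$$

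With $a_0=\eta\lambda$, Eq. (4.2) becomes Eq. (4.6).

In a wire $(T/\nu)\int_q=\tau_N^{-3/2}\int da/(\pi\sqrt a)$. With $a_0=M/\tau_1$,

$$\gamma\tau_1=\frac2{\pi\sqrt M}+O\big((T\tau_1)^{-1/2}\big),\quad B^2\tau_1\le\frac C{M^2},\quad N\le\frac C{M^{3/2}},\quad J\tau_1^2\le C\sqrt M.$$

For a large fixed $M$ and large $T\tau_1$ we have $72B^2\le\gamma/2$, and Eq. (4.4) follows.

For $f=1$ the integrals are elementary:

$$(\gamma-72B^2)\tau_1=\frac{2}{\pi\sqrt M}-\frac{72(1+1/\beta)^2}{\pi^2M^2}.$$

The maximum over $M$ is $\frac34(2/\pi)^{2/3}\,72^{-1/3}(1+1/\beta)^{-2/3}$, which gives the left side of Eq. (4.5). For the right side, note that $K\le(1-1/\beta)^2T/\nu a$. The latter is the spectrum of AAK with a rescaled $\tau_N$, and its rate is set by the first zero of ${\rm Ai}'$, at $-1.019$ [2,8].

### E. Coulomb interaction: reduction to a local action

For $\beta=\infty$ we have $k=(T/\nu a)h_\epsilon(v)$. The bracket in Eq. (2.3) integrates to zero over $s$ and $s'$, so we may subtract 1 from the cosine. The integral $\int_q(T/\nu a)(1-\cos\mathbf q\cdot\mathbf r)$ gives the potential

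$$\mathcal V(\mathbf r)=\frac{|r|}{\sqrt D\,\tau_N^{3/2}}\ \ (d=1),\qquad\mathcal V(\mathbf r)=\lambda\ln\frac{{\rm e}^{2\gamma_E}Tr^2}{4D}\ \ (d=2).\tag{5.7}$$

More precisely, in $d=2$ the integral over $q<q_c$ equals

$$\mathcal V+\lambda\ln\frac{Dq_c^2}T+2\lambda\int_{q_cr}^\infty J_0(p)\frac{dp}p.\tag{5.8}$$

The constant drops out of $S$. The last term is at most logarithmic at small $r$, and its contribution vanishes in mean as $q_c\to\infty$ by dominated convergence.

Let $\boldsymbol\Delta_{x,y}$ be the increment of the path over the interval of length $x$ centered at $(t+y)/2$. Then $S=\int dy\,h_\epsilon(y)[A(y)-G(y)]$, where

$$A(y)=\int_0^{(t-|y|)_+}\!dx\,\mathcal V(\boldsymbol\Delta_{x,y}),\qquad G(y)=\int_0^{(t-|y|)_+}\!ds\,\mathcal V\big(\mathbf r(s+|y|)-\mathbf r(s)\big).$$

The local action of AAK is $S_{\rm cl}=A(0)=\int_0^t\mathcal V(\boldsymbol\rho)\,dx$.

Let $\mathcal V_0(y)$ be the mean of $\mathcal V$ after free diffusion for a time $|y|$. It equals $2\tau_N^{-3/2}\sqrt{|y|/\pi}$ in a wire and $\lambda(\ln T|y|+\gamma_E)$ in a film. Define $\mu_\epsilon=-\int h_\epsilon\mathcal V_0\,dy$. Since $\int h_\epsilon\,dy=1$,

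$$S-S_{\rm cl}-\mu_\epsilon t=\int dy\,h_\epsilon(y)X(y),\qquad X=A(y)-A(0)-G(y)+t\mathcal V_0(y).\tag{5.9}$$

We claim that the norm $\|X\|=\langle X^2\rangle^{1/2}$ obeys

$$\|X(y)\|\le Cv_y\sqrt{|y|t},\qquad v_y=\tau_N^{-3/2}\sqrt{|y|}\ \ (d=1),\qquad v_y=\lambda\ \ (d=2).\tag{5.10}$$

By symmetry we may take $y>0$. Adding a constant to $\mathcal V$ leaves $X$ unchanged, so in this estimate we normalize $\mathcal V_0(t)=0$ for $d=2$. For an increment over a time $x$, the mean of $\mathcal V$ is $\mathcal V_0(x-x^2/t)$ and its standard deviation is at most $Cv_x$.

For $y\ge t/2$, Eq. (5.10) follows by applying the triangle inequality to each of the four terms of $X$. For $y<t/2$, put $\Xi(x)=\mathcal V(\boldsymbol\Delta_{x,y})-\mathcal V(\boldsymbol\Delta_{x,0})$ and write

$$X=\int_0^{t-y}\Xi\,dx-(G-\langle G\rangle)-\int_{t-y}^t\mathcal V(\boldsymbol\rho)\,dx+\big[t\mathcal V_0(y)-(t-y)\mathcal V_0(y-y^2/t)\big].$$

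*First term.* We have $\|\Xi\|\le Cv_y$. In a wire this holds because $\mathcal V$ is Lipschitz and $\|\boldsymbol\Delta_{x,y}-\boldsymbol\Delta_{x,0}\|\le2\sqrt{Dy}$. In a film the two terms of $\Xi$ have equal means and variance $\pi^2\lambda^2/6$.

If $|x-x'|>y$, the intervals of lengths $x$ and $x'$ are nested, whichever of the two centers each one has. The joint law of two nested increments depends only on their lengths. The four terms of $\langle\Xi(x)\Xi(x')\rangle$ then cancel exactly. Hence the squared norm of the first term is at most $Cv_y^2yt$.

*Second term.* Pairs of overlapping intervals contribute at most $Cv_y^2yt$ to the variance of $G$. Increments over disjoint intervals have correlation coefficient $-y/(t-y)$. Since $\mathcal V$ is even, its Hermite expansion has no linear term, so the covariance of the two values of $\mathcal V$ is at most $Cv_y^2y^2/(t-y)^2$. These pairs contribute at most $Cv_y^2y^2$.

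*Last two terms.* Their norms are at most $Cv_y\,y[1+\ln(t/y)]\le Cv_y\sqrt{yt}$.

This proves Eq. (5.10). With Eq. (A1) we obtain

$$\|S-S_{\rm cl}-\mu_\epsilon t\|\le C\Big(1+\frac{|\epsilon|}T\Big)^{3/2}\times\begin{cases}\sqrt t/(T\tau_N^{3/2}),&d=1,\\ \lambda\sqrt{t/T},&d=2.\end{cases}\tag{5.11}$$

### F. Magnetoconductance

From $|{\rm e}^{-u}-{\rm e}^{-u'}|\le|u-u'|({\rm e}^{-u}+{\rm e}^{-u'})$ and the Cauchy–Schwarz inequality,

$$\big|\langle{\rm e}^{i\theta}({\rm e}^{-S}-{\rm e}^{-S_{\rm cl}-\mu_\epsilon t})\rangle\big|\le\|S-S_{\rm cl}-\mu_\epsilon t\|\,\big(\|{\rm e}^{-S}\|+{\rm e}^{-\mu_\epsilon t}\|{\rm e}^{-S_{\rm cl}}\|\big).\tag{5.12}$$

The last factor is largest at $\epsilon=0$. We bound it by applying Section V D to the spectrum $2K$.

*Wires.* Here $S_{\rm cl}$ is the action with $f=1$, and $\mu_0\tau_N=O((T\tau_N)^{-1/2})$ by Appendix A. The last factor in Eq. (5.12) is therefore at most $C{\rm e}^{-ct/\tau_N}$. By Taylor's formula, replacing $\overline{{\rm e}^{-\mu_\epsilon t}}$ with ${\rm e}^{-\overline\mu t}$ costs at most $Ct^2{\rm e}^{-\mu_0t}/(T\tau_N^3)$.

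After the integration in Eq. (2.1), both errors are at most $Ce^2L_*/g(L_*)$. The remaining term is

$$-\frac{2e^2D}\pi\Big\langle0\Big|\big(-D\partial_\rho^2+\mathcal V+\overline\mu+1/\tau_H\big)^{-1}\Big|0\Big\rangle.$$

The Green function of $-\partial^2+|\rho|+x$ at the origin is $-{\rm Ai}(x)/2{\rm Ai}'(x)$, so this term is of order $e^2L_*$. With $\overline\mu$ from Eq. (A3), we arrive at Eq. (4.7).

*Films.* Equation (4.6) gives $\|{\rm e}^{-S}\|\le Cg^{-\lambda t/2}$ at large $g$. To bound $\|{\rm e}^{-S_{\rm cl}}\|$, apply Eq. (4.2) to the action $S_c$ with $f=1$ and $q<q_c$, taking $a_0=\lambda$:

$$\ln\langle{\rm e}^{-2S_c}\rangle\le-2\lambda t\,[\ln(Dq_c^2/\lambda)-C]+C.$$

By Eq. (5.8), $S_c-\lambda t\ln(Dq_c^2/T)\to S_{\rm cl}$. Fatou's lemma then gives $\|{\rm e}^{-S_{\rm cl}}\|\le Cg^{-\lambda t/2}$. Since $\mu_\epsilon>0$ by Eq. (A4), the error in $\delta\sigma$ is at most

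$$Ce^2\int_0^\infty\frac{dt}t\,\lambda\sqrt{\frac tT}\;g^{-\lambda t/2}\le\frac{Ce^2}{\sqrt{g\ln g}}.$$

It remains to average the magnetic phase. Let $\mathbf R(x)$ be the midpoint of the two positions that define $\boldsymbol\rho(x)$. Its increments are independent of $\boldsymbol\rho$ and have variance $D\,dx/2$ per component. The area of the path is $\int\boldsymbol\rho\times d\mathbf R$. At fixed $\boldsymbol\rho$, the factor ${\rm e}^{i\theta}$ thus averages to $\exp(-De^2H_\perp^2\int\rho^2dx)$.

We rescale $\boldsymbol\rho(x)=\sqrt{4Dt}\,\mathbf Z(x/t)$, so that $\langle Z^2(u)\rangle=u(1-u)$. By the Feynman–Kac formula,

$$\Phi(p,b)=\Big\langle\exp\Big[-\int_0^1du\,(p\ln Z^2+b^2Z^2)\Big]\Big\rangle.$$

The average of ${\rm e}^{-\mu_\epsilon t}$ is given by Eq. (A5), and Eq. (4.8) follows.

*Expansion in $1/\Lambda$.* With $\xi=t/\tau_0$,

$$S_{\rm cl}+\mu_\epsilon t=\xi+\frac\xi\Lambda(\ln\xi+\gamma_E+Y),\qquad Y=\int_0^1\ln Z^2\,du+\ln\Big(2\cosh\frac\epsilon{2T}\Big)+1+\gamma_E.$$

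The variable $Y$ has zero mean over paths and energies. By convexity in $u$, the mean of ${\rm e}^{pY}$ is finite for $|p|<1$. We may therefore use Taylor's formula for $\lambda t\le1/2$. Longer times contribute $O(e^2g^{-1/4})$ by the bounds above.

The weight $\exp(-b^2\int Z^2du)$ has mean $b/\sinh b$. Under this weight $\mathbf Z(u)$ is Gaussian, with mean square $\sinh(bu)\sinh(b-bu)/(b\sinh b)$. For a planar isotropic Gaussian vector, the mean of $\ln Z^2$ is the logarithm of the mean square minus $\gamma_E$. The weighted mean of $Y$ is therefore $\chi(b)$, which proves Eq. (4.9).

At zero field the first-order term vanishes, because $\int_0^\infty{\rm e}^{-\xi}(\ln\xi+\gamma_E)\,d\xi=0$. The second order gives, up to $O(\Lambda^{-3})$,

$$\ln\frac{\tau_\varphi}{\tau_0}=\frac1{2\Lambda^2}\int_0^\infty d\xi\,\xi{\rm e}^{-\xi}\big[(\ln\xi+\gamma_E)^2+{\rm Var}\,Y\big]=\frac{\pi^2/6+{\rm Var}\,Y}{2\Lambda^2}.$$

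Appendix B gives ${\rm Var}\,Y=3-\pi^2/4$, and Eq. (4.10) follows.

## VI. Discussion of the results

### A. Theory

The strong-field limit provides a check. For $\tau_H\ll\tau_N$, the first correction in Eq. (4.7) is

$$\frac{e^2}\pi\frac{e^2}\sigma\frac{DT\tau_H^2}4\Big[1+\zeta(1/2)\sqrt{\frac2{\pi T\tau_H}}\Big].$$

These are the two leading terms in Eq. (4.13a) of AAG. The size of the shift in Eq. (4.7) could have been guessed from this matching. The derivation shows that no other correction of that order appears at any field. The remaining term of AAG is smaller than our error term.

For a film in a parallel field, the first order of Eq. (4.8) is $(e^2/2\pi^2)(T\tau_H/g)[\ln T\tau_H-1]$. This agrees with the limit $d\to2$ of Eq. (4.11) of AAG and with the decay function of Ref. [6]. The constant is printed with the opposite sign in Eq. (4.13b) of AAG.

For short-range interactions, the coefficient $\eta T/g$ in Eq. (4.6) coincides with the self-consistent one, Eq. (8) of Ref. [3]. Equation (4.3) excludes a vanishing rate for the functional studied in Refs. [3,4]. It does not exclude a fixed point reached by tuning an additional negative mass, but the physical functional has no such parameter. We make no claim about many-body localization, where the WL description itself fails.

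The upper bounds on the Cooperon survive if independent spin-exchange noise is added. Such noise multiplies the weight of each path by the averaged normalized trace of a unitary matrix, whose modulus is at most one.

### B. Experiment

In a wire, Pauli blocking shifts the argument of the AAK formula. At $T\tau_N=10$ the shift is $-0.18$. It enhances the WL correction and introduces no new fitting parameter.

In a film the expansion parameter $1/\Lambda$ is never very small. At $g=10^3$ one has $\Lambda\approx4.4$. The bracket in Eq. (4.10) is then about 4.2, compared with the customary $\ln(g/2)\approx6.2$.

The line shape (4.9) also differs from the HLN form, so a fitted rate depends on the range of fields used. Since $\chi(b)\approx-b^2/18$ at small $b$, the low-field limit of the integral in Eq. (4.9) gives the magnetoconductance

$$\frac{e^2}{2\pi^2}\frac{(\Omega_H\tau_0)^2}{24}\Big(1-\frac{11}{3\Lambda}\Big).$$

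To this order, an HLN fit of the curvature returns the rate $(T/g)(\Lambda+11/6)$.

## VII. Conclusion

We have studied the dephasing functional of weak localization without expanding in the interaction.

1. The golden rule with a self-consistent infrared cut-off follows from the inequality (4.2), which holds at all times and couplings.
2. Short-range interactions always give an exponential decay of the Cooperon. The rate is determined asymptotically in films and up to a numerical factor in wires.
3. For the Coulomb interaction, Eqs. (4.7) and (4.8) extend the dephasing term of AAG to all fields, with bounded errors.

The exact coefficient for a wire with short-range interaction, and the elastic corrections of relative order $1/g$ in weak fields, are not determined here.

## Appendix A: Properties of the Pauli factor

The first two derivatives of $j$ with respect to $\omega/T$ are bounded by $C(1+j)$. Hence $f_\epsilon$ and its first two derivatives are bounded by $C(1+|\omega|/T)/(1+j)$. Their $L^2$ norms in the variable $\omega/T$ are at most $C(1+|\epsilon|/T)^{3/2}$. Parseval's identity and the Cauchy–Schwarz inequality with weight $1+T^2y^2$ give

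$$\int|y|^p|h_\epsilon(y)|\,dy\le C\,T^{-p}(1+|\epsilon|/T)^{3/2},\qquad0\le p\le1.\tag{A1}$$

In a wire we use $\sqrt{2\pi|y|}=\int_0^\infty(1-\cos\omega y)\,\omega^{-3/2}d\omega$ and find

$$\mu_\epsilon=\frac{\sqrt2}{\pi\tau_N^{3/2}}\int_0^\infty\frac{f_\epsilon-1}{\omega^{3/2}}\,d\omega.\tag{A2}$$

Since $|f_\epsilon-1|\le C\min(\omega^2/T^2,\,1+|\epsilon|/T)$, we have $|\mu_\epsilon|\le C(1+|\epsilon|/T)(T\tau_N^3)^{-1/2}$. The Mellin transform of $z^2{\rm e}^z/({\rm e}^z-1)^2$, with its value at the origin subtracted, gives $T^{-1/2}\Gamma(3/2)\zeta(1/2)$ for the energy average of the integral. Thus

$$\overline\mu\,\tau_N=\frac{\zeta(1/2)}{\sqrt{2\pi T\tau_N}}.\tag{A3}$$

In a film we use $\ln T|y|+\gamma_E=\int_0^\infty(1_{\omega<T}-\cos\omega y)\,d\omega/\omega$ and $f_\epsilon\,d\omega/\omega=dj/[2j(1+j)]$. These give

$$\mu_\epsilon=\lambda\int_0^\infty(f_\epsilon-1_{\omega<T})\frac{d\omega}\omega=\lambda\ln\Big(2\cosh\frac\epsilon{2T}\Big).\tag{A4}$$

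Under the energy average, $n=n_F(\epsilon)$ is uniform on $[0,1]$, and $2\cosh(\epsilon/2T)=[n(1-n)]^{-1/2}$. Therefore

$$\overline{{\rm e}^{-\mu_\epsilon t}}=\int_0^1[n(1-n)]^{\lambda t/2}dn=\frac{\Gamma^2(1+\lambda t/2)}{\Gamma(2+\lambda t)}.\tag{A5}$$

In particular, $\mu_\epsilon/\lambda$ has mean $1$ and variance $1-\pi^2/12$.

## Appendix B: Variance of the logarithmic action

For $u<u'$, the squared correlation coefficient of $\mathbf Z(u)$ and $\mathbf Z(u')$ is $u(1-u')/[u'(1-u)]\equiv{\rm e}^{-z}$. We use the Laguerre expansion $\ln x=-\gamma_E-\sum_{n\ge1}L_n(x)/n$. The polynomials $L_n$ and $L_m$ of the two normalized squared lengths have covariance $\delta_{nm}{\rm e}^{-nz}$. The covariance of the logarithms is therefore ${\rm Li}_2({\rm e}^{-z})$.

For uniform $u$ and $u'$, the variable $z$ is the modulus of the difference of two logistic variables. Its density is $2\psi''(z)$, where $\psi(z)=z/({\rm e}^z-1)$. Two integrations by parts give

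$${\rm Var}\int_0^1\ln Z^2du=2\int_0^\infty{\rm Li}_2({\rm e}^{-z})\,\psi''dz=\frac{\pi^2}6+2\lim_{\delta\to0}\Big[\ln\delta+\int_\delta^\infty\frac{z\,dz}{({\rm e}^z-1)^2}\Big].$$

The limit equals $1-\pi^2/6$, so this variance is $2-\pi^2/6$. Adding the independent energy contribution from Eq. (A5), we obtain ${\rm Var}\,Y=3-\pi^2/4$.
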